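\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}

\title{The Poisson Process for Submodular Maximization\\ Is Greedy on Its Survivors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganz Rozenman, Kulik, Schwartz and Singh [STOC 2026] showed that random single element swaps, timed by a Poisson process, give a $(1-\eps)(1-1/e)$-approximation for maximizing a monotone submodular function over a matroid.

We give a simpler proof of their theorem, for the same algorithm and with the same guarantee. We follow only the \emph{survivors}, the elements that will never be swapped again. They form an increasing chain of sets that ends in the output, and at every time they are distributed exactly as the random sample against which the algorithm optimizes. The value of the output is therefore a telescoping sum of greedy gains, and the textbook greedy inequality completes the proof.
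\end{abstract}

\section{Introduction}

Let $f\colon 2^U\to\mathbb{R}_+$ be a monotone submodular function and let $\cM$ be a matroid of rank $k$ on $U$. We wish to find an independent set of maximum value. The best ratio achievable with polynomially many value queries is $1-1/e$~\cite{NW78}. It was attained by the continuous greedy algorithm followed by rounding~\cite{CCPV11}, and later by non-oblivious local search~\cite{FW14}. Continuous greedy works with the multilinear extension $F(\mathbf{x})=\E[f(R)]$, where $R$ contains each $i\in U$ independently with probability $x_i$.

Ganz Rozenman, Kulik, Schwartz and Singh~\cite{GKSS26} found a third route, the Greedy Swap Poisson Process (GS-Poisson). It holds a base $A$ and swaps one element at a time. Their analysis, and the later ones in~\cite{KOSS26,WZ26,FQTWZ26}, differentiate the expectation of the potential $F(t\one_A)$. This potential drifts upward with the time $t$, rises when an element enters $A$, and falls when an element leaves. A computation shows that the falls cancel the drift in expectation.

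\paragraph{Our Approach.}
An element that is later removed contributes nothing to the output, so we never count it. The elements that remain form a set that only grows, and we analyze this set as one would analyze the greedy algorithm.

\subsection{Our Results}\label{sec:results}

GS-Poisson starts from any base $A$ and runs a Poisson process of rate $k/t$ on the interval $[\eps,1]$. At an event at time $t$ it does the following.\footnote{We write $S+i$ for $S\cup\{i\}$ and $S-i$ for $S\setminus\{i\}$. The bijection in step~2 exists for any two bases~\cite{Bru69}. The choices in steps 1 and 2 may follow any measurable rule, deterministic or randomized.}
\begin{enumerate}
\item Find a base $Z$ that maximizes $\sum_{j\in Z}\nabla_jF(t\one_A)$.
\item Find a bijection $h\colon A\to Z$ such that $A-i+h(i)$ is a base for all $i\in A$.
\item Draw $i\in A$ uniformly and replace it by $h(i)$.
\end{enumerate}
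The output is the base held at time $1$. The expected number of events is $\int_\eps^1(k/t)\,dt=k\ln(1/\eps)$. Throughout, $O$ is an optimal independent set, which by monotonicity we take to be a base. Our contribution is a new proof of the main theorem of~\cite{GKSS26}.

\begin{theorem}[{\cite[Theorem 1.1]{GKSS26}}]\label{thm:main}
For every matroid $\cM$, monotone submodular $f\colon 2^U\to\mathbb{R}_+$ and $0<\eps\le1$, the base $A$ returned by GS-Poisson satisfies
\[
\E[f(A)]\ \ge\ \bigl(1-e^{-(1-\eps)}\bigr)f(O)\ \ge\ (1-\eps)(1-1/e)f(O).
\]
\end{theorem}

The fast algorithms of~\cite{GKSS26} replace steps 1--3 by cheaper swap procedures, and rely on a version of the theorem for such procedures. We recover that version as well (Theorem~\ref{thm:general}).

\subsection{Our Techniques}\label{sec:techniques}

\paragraph{Survivors.}
Store the base in $k$ slots. Each slot is updated at rate $1/t$, so the probability that it is never updated after time $t$ is
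\[
\exp\Bigl(-\int_t^1\frac{dr}{r}\Bigr)=t .
\]
We use this identity in two ways. First, the survivors at time $t$ include each element of the current base independently with probability $t$. Hence $\nabla_jF(t\one_A)$ is the expected marginal value of $j$ with respect to the survivors, and step~1 is a greedy step. Second, the last update of each slot happens at a uniformly random time. Hence every slot contributes its greedy gain at rate one.

\paragraph{What Becomes Simpler.}
The proof in~\cite{GKSS26} computes right derivatives of the transition probabilities, differentiates a conditioned potential, cancels the removal term against the drift, and applies a comparison lemma for right derivatives. The shortest complete proof we know is that of Wan and Zhang~\cite[Section 3]{WZ26}. It splits each path of the potential into drift and jumps, computes the jump caused by an exchange, converts the sum over all events into an integral by a compensation identity (proved by refining a mesh), and then performs the same cancellation.

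Our proof of Theorem~\ref{thm:main} has no drift, no removal term and no cancellation. It needs neither transition probabilities nor a compensation identity, since its only sum has one term per slot and is averaged over a uniform time. The multilinear extension appears only to say what step~1 means. We keep two ingredients of the earlier proofs: the greedy inequality~\eqref{eq:greedy}, and the final integration of $q'\ge f(O)-q$.

\subsection{Related Work}

The algorithm and both theorems are due to~\cite{GKSS26}, and our function $q$ below equals their expected potential. Kulik, Oliveira, Schwartz and Singh~\cite{KOSS26} extend the process to non-monotone objectives. Wan and Zhang~\cite{WZ26} adapt it to bandit feedback, and work with marginals from which the outgoing element is left out, as we do. Fu, Qiao, Tao, Wan and Zhang~\cite[Section 3.1]{FQTWZ26} treat weakly submodular objectives. For their variant they express the right derivative of the potential as a sum of such marginals, following the method of~\cite{GKSS26}. That formula is the differential form of our Lemma~\ref{lem:growth}. What is new here, to our knowledge, is the description of the process by its survivors, which reduces the formula to a telescoping sum.

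Building a solution by greedy steps on randomly ordered slots is an old idea. It appears in residual random greedy~\cite{BFNS14}, and in the TabularGreedy algorithm of Streeter, Golovin and Krause~\cite{SGK09}, where each part of a partition matroid commits at a hidden random stage. Looking at the last update of each coordinate is a familiar device for Markov chains. Lemma~\ref{lem:last} is a classical fact and a special case of the Mecke formula~\cite{LP17}. Abdi, Banihashem, Hajiaghayi and Mittal~\cite{ABHM26} use that formula in the submodular secretary problem to handle quantities that depend on the future of Poisson clocks.

\subsection{Organization}

Section~\ref{sec:prelim} collects standard facts and Section~\ref{sec:survivors} proves Theorem~\ref{thm:main}. Section~\ref{sec:general}, which that proof does not use, treats general swap procedures.

\section{Preliminaries}\label{sec:prelim}

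We assume $k\ge1$ and $\eps<1$, as the theorems are otherwise trivial. Write $\partial_jf(S)=f(S+j)-f(S-j)$. This quantity is non-negative by monotonicity and non-increasing in $S$ by submodularity. Adding the elements of $O$ to $S$ one at a time gives the greedy inequality~\cite{NWF78}:
\begin{equation}\label{eq:greedy}
\sum_{o\in O}\partial_of(S)\ \ge\ f(S\cup O)-f(S)\ \ge\ f(O)-f(S).
\end{equation}
A \emph{$t$-sample} of a set $A$ keeps each element of $A$ independently with probability $t$. Since $F$ is linear in each coordinate,
\begin{equation}\label{eq:gradient}
\nabla_jF(t\one_A)=\E[\partial_jf(R)]\qquad\text{for a $t$-sample $R$ of $A$.}
\end{equation}

A \emph{clock} is a Poisson process $\Pi$ of rate $1/t$ on $(0,1]$, and its points are \emph{rings}. To an observer who sees only the past of a clock, its last ring looks like an independent uniform time.

\begin{lemma}\label{lem:last}
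The last ring $T$ of a clock $\Pi$ is uniform on $(0,1)$. If $X(t)$ is a bounded measurable function of $t$, of the rings of $\Pi$ before $t$, and of randomness independent of $\Pi$, then $\E[X(T)]=\int_0^1\E[X(t)]\,dt$.
\end{lemma}

\begin{proof}
The map $t\mapsto\ln(1/t)$ turns $\Pi$ into a Poisson process of rate $1$ on $[0,\infty)$, whose gaps are independent exponentials of mean $1$. The first gap is $\ln(1/T)$, so $T$ is uniform. The other gaps are independent of the first, so given $T=t$ the rings before $t$ have their unconditional distribution. Thus $\E[X(T)\mid T=t]=\E[X(t)]$.
\end{proof}

\section{The Survivors of the Process}\label{sec:survivors}

Keep the base in slots $1,\dots,k$, an incoming element taking the slot of the outgoing one. Each event of GS-Poisson updates a uniformly random slot, so the $k$ slots are updated by $k$ independent clocks. We let the clocks run on all of $(0,1]$, and the algorithm ignores rings before $\eps$. Almost surely, no two rings coincide. If steps 1 and 2 use random coins, we draw them in advance and condition on them.

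For $t\in[\eps,1]$, let $A(t)$ be the base held just before time $t$, and let $a_s(t)$ be its element in slot $s$. Let $Z(t)$ and $j_s(t)=h(a_s(t))$ be what steps 1 and 2 would produce if an event occurred at $t$. All of these are determined by the rings before $t$, and $j_1(t),\dots,j_k(t)$ are the elements of $Z(t)$.

\paragraph{Analysis.}
Let $T_s$ be the last ring of clock $s$. Define the \emph{survivors}, their expected value, and the \emph{gain} of slot $s$ by
\[
R(t)=\{a_s(t): T_s<t\},\qquad q(t)=\E[f(R(t))],\qquad g_s(t)=\partial_{j_s(t)}f\bigl(R(t)-a_s(t)\bigr).
\]
Almost surely, $R(1)$ is the output. The theorem follows from two lemmas.

\begin{lemma}\label{lem:growth}
For every $u\in[\eps,1]$, we have $q(u)=q(\eps)+\int_\eps^u\sum_{s}\E[g_s(t)]\,dt$.
\end{lemma}

\begin{lemma}\label{lem:greedy}
For every $t\in[\eps,1]$, we have $\sum_{s}\E[g_s(t)]\ge f(O)-q(t)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
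A slot never changes after its last ring. So $R$ changes only at the times $T_s\ge\eps$, when it acquires the new element $j_s(T_s)$. Since $a_s(T_s)\notin R(T_s)$, this raises its value by exactly $g_s(T_s)$. Therefore
\[
f(R(u))=f(R(\eps))+\sum_{s:\ \eps\le T_s<u}g_s(T_s).
\]
The set $R(t)-a_s(t)$ consists of the survivors in the other slots, so $g_s(t)$ depends on clock $s$ only through its rings before $t$. Take expectations, and apply Lemma~\ref{lem:last} to clock $s$ with $X(t)=g_s(t)$ on $[\eps,u)$ and $X(t)=0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
The event $T_s<t$ has probability $t$ and says that clock $s$ is silent on $[t,1]$. These $k$ events are independent of each other and of the rings before $t$. Given those rings, $R(t)$ is thus a $t$-sample of $A(t)$, and by~\eqref{eq:gradient} the base $Z(t)$ maximizes the conditional expectation of $\sum_{j\in Z}\partial_jf(R(t))$ over all bases $Z$. Hence
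\[
\sum_s\E[g_s(t)]
\ \ge\ \E\sum_{j\in Z(t)}\partial_jf(R(t))
\ \ge\ \E\sum_{o\in O}\partial_of(R(t))
\ \ge\ f(O)-q(t),
\]
by submodularity, the choice of $Z(t)$, and~\eqref{eq:greedy}, in this order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas, $q$ is absolutely continuous and $q'\ge f(O)-q$ almost everywhere. So $e^t(f(O)-q(t))$ is non-increasing. As $q(\eps)\ge0$, we get $f(O)-q(1)\le e^{-(1-\eps)}f(O)$, which is the first inequality. The second is the concavity of $1-e^{-x}$.
\end{proof}

\section{General Swap Procedures}\label{sec:general}

A \emph{swap procedure} receives a time $t$ and a base $A$, and returns a random pair $(i,j)$ such that $i\in A$ and $A-i+j$ is a base. Its distribution is assumed measurable in $t$. Write $w_x=\nabla_xF(t\one_A)$ for $x\in U$. Following~\cite{GKSS26}, for $0<\beta\le1$ and $\eta\ge0$ the procedure is \emph{$(\beta,\eta)$-approximate} if for all $t\in[\eps,1]$ and all bases $A$,
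\begin{equation}\label{eq:approx}
k\,\E[w_j-w_i]+\sum_{a\in A}w_a\ \ge\ \beta\sum_{o\in O}w_o-\eta f(O).
\end{equation}
The case $(\beta,\eta)=(1,0)$ is what they call above-average.

\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{GKSS26}}]\label{thm:general}
If steps 1--3 are replaced by a $(\beta,\eta)$-approximate swap procedure, then the output $A$ satisfies $\E[f(A)]\ge(1-\eps)(1-\eta/\beta)(1-e^{-\beta})f(O)$. The expected number of calls to the procedure is $k\ln(1/\eps)$.
\end{theorem}

The outgoing element need not be uniform now, so $R$ may change at any ring. We therefore replace Lemma~\ref{lem:last} by the Mecke formula~\cite[Theorem 4.1]{LP17}. For a clock $\Pi$, a bounded measurable $H$ and $u\in[\eps,1]$, it states that
\begin{equation}\label{eq:mecke}
\E\sum_{t\in\Pi\cap[\eps,u)}H(t,\Pi)=\int_\eps^u\E\bigl[H(t,\Pi\cup\{t\})\bigr]\,\frac{dt}{t}.
\end{equation}

\begin{proof}
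Generate the events by $k$ independent clocks. Whichever clock rings, call the procedure with fresh coins and put $j$ in the slot of $i$. Define $R(t)$ and $q(t)$ as in Section~\ref{sec:survivors}. It remains true that $R$ changes only at rings, that $R(1)$ is the output, and that $R(t)$ is a $t$-sample of $A(t)$ given the past.

Fix $s$ and $t$, and give clock $s$ an extra ring at $t$. Let $\Delta_s(t)$ be the jump of $f(R)$ at that ring. Condition on the past, write $A=A(t)$ and $a_s=a_s(t)$, and condition also on the returned pair $(i,j)$. Each clock is silent on $(t,1]$ independently with probability $t$. So $R$ is a $t$-sample of $A-a_s$ just before the ring, and a $t$-sample of $A-i+j$ just after it. By multilinearity and then submodularity, the conditional expectation of $\Delta_s(t)$ is
\[
F(t\one_{A-i+j})-F(t\one_{A-a_s})
= t\,\nabla_jF(t\one_{A-i})-t\,w_i+t\,w_{a_s}
\ \ge\ t\,(w_j-w_i+w_{a_s}).
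\]
Now $f(R(u))-f(R(\eps))$ is the sum of the jumps at all rings in $[\eps,u)$. Applying~\eqref{eq:mecke} to each clock, with the other clocks and the coins fixed, gives $q(u)=q(\eps)+\int_\eps^u\sum_s\E[\Delta_s(t)]\,dt/t$. By~\eqref{eq:approx}, \eqref{eq:gradient} and~\eqref{eq:greedy}, for almost every $t$,
\[
q'(t)\ \ge\ \beta\,\E\sum_{o\in O}\partial_of(R(t))-\eta f(O)\ \ge\ \beta\,(c-q(t)),
\qquad\text{where } c=(1-\eta/\beta)f(O).
\]
Thus $e^{\beta t}(c-q(t))$ is non-increasing, and $q(1)\ge(1-e^{-\beta(1-\eps)})c$. For $c\ge0$ this is at least $(1-\eps)(1-e^{-\beta})c$ by concavity, and for $c<0$ the claimed bound is trivial. There is one call per event, hence $k\ln(1/\eps)$ calls in expectation.
\end{proof}

\end{document}
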